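\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,bm}
\usepackage{palatino}
\usepackage[hidelinks]{hyperref}

\newcommand{\val}[1]{\llbracket #1 \rrbracket}
\newcommand{\Lcd}{\mathcal L_{\boxdot\neq}}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Leaving the `elsewhere' alone:\\
A short separation of topological languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Answering a question of Kudinov and Shehtman, Fern\'andez-Duque proved that the Cantor derivative defines a class of spaces which cannot be defined using closure and the `elsewhere' modality.
We give a short proof of this theorem.
The class consists of the spaces whose isolated points form a closed set, and is defined by $\Box\Diamond\top$.
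The proof coarsens the topology of a convergent sequence.
Since the points stay the same, no morphisms are needed, and the elsewhere modality requires no argument.
\end{abstract}

\section{Introduction}

A statement about a space may hold near a point, or it may hold everywhere.
In either case we can choose whether to exempt the point itself, and this gives four modalities.
The local ones, which go back to McKinsey and Tarski~\cite{MT}, are the interior $\boxdot$, dual to the closure, and the punctured interior $\Box$, dual to the Cantor derivative.
The global ones are `everywhere,' $\forall$, and `everywhere else,' $[\neq]$.

Kudinov and Shehtman~\cite{KS} compared the resulting languages by the classes of spaces they define, and left open whether $\mathcal L_{\Box\neq}$ is stronger than $\Lcd$.
Fern\'andez-Duque~\cite{FD} showed that it is, by proving that even $\mathcal L_\Box$ is not reducible to $\Lcd$.
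His proof, the only earlier one we know of, uses the formula $\Box{\rm Kur}$, where $\rm Kur$ is Kuratowski's formula.
He proves a preservation lemma for interior maps which are injective over certain points, constructs a family of such maps from a braid-shaped planar set onto $\mathbb R$, and verifies $\Box{\rm Kur}$ on the braid through the connectedness of punctured neighborhoods.

We prove the same theorem without these steps.
The meaning of $[\neq]$ does not depend on the topology, so we keep the points of a model and only discard open sets (Section~\ref{secCoarse}).
Done to a convergent sequence, this leaves a finite, closed set of isolated points, a change which the formula $\Box\Diamond\top$ detects (Section~\ref{secMain}).
That is the whole proof.
Section~\ref{secVar}, which is not needed for the theorem, shows that the method also handles Euclidean subspaces and $\Box{\rm Kur}$ itself.

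The coarsening is not new: it is essentially the finite subalgebra construction of McKinsey~\cite{McK} (see also~\cite{MT}), or filtration without passing to the quotient.
Sustretov~\cite{Sus} applies filtration to topological hybrid logic, and uses the fact that named points of a $T_1$ space remain closed.
From~\cite{FD} we take the idea that a formula singles out only finitely many points, and that a prefixed $\Box$ can excuse them.
What we add is the choice of property, and the observation that coarsening then suffices.

\section{Topological spaces and languages}

Let $(X,\tau)$ be a topological space and $A\subseteq X$.
The {\em interior} ${\bm i}A$ is the largest open subset of $A$.
The {\em Cantor derivative} ${\bm d}A$ consists of the limit points of $A$, that is, those $x$ such that every open set containing $x$ meets $A\setminus\{x\}$.
Thus $A$ is closed iff ${\bm d}A\subseteq A$.
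A point $x$ is {\em isolated} if $\{x\}$ is open.

Formulas are built from variables using $\neg$, $\wedge$ and the modalities $\boxdot$, $\Box$, $[\neq]$.
The subscripts in $\mathcal L_\Box$, $\Lcd$ and $\mathcal L_{\Box\neq}$ list the modalities that a language may use.
We write $\Diamond$ for $\neg\Box\neg$ and $\top$ for a tautology.

\begin{definition}
A {\em valuation} on $(X,\tau)$ assigns a set $\val p\subseteq X$ to each variable $p$, and extends to all formulas by
\begin{gather*}
\val{\neg\varphi}=X\setminus\val\varphi,\qquad
\val{\varphi\wedge\psi}=\val\varphi\cap\val\psi,\\
\val{\boxdot\varphi}={\bm i}\val\varphi,\qquad
\val{\Box\varphi}=X\setminus{\bm d}(X\setminus\val\varphi),\\
\val{[\neq]\varphi}=\{x\in X: X\setminus\{x\}\subseteq\val\varphi\}.
\end{gather*}
A formula $\varphi$ is {\em valid} on the space if $\val\varphi=X$ for every valuation.
\end{definition}

Languages are compared as in~\cite{FD}.

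\begin{definition}
A formula $\varphi$ {\em defines} the class $\mathcal C(\varphi)$ of spaces on which it is valid.
A language $\mathcal L'$ is {\em reducible} to $\mathcal L$, written $\mathcal L'\leq\mathcal L$, if each class defined by a formula of $\mathcal L'$ is defined by a formula of $\mathcal L$.
If in addition $\mathcal L\not\leq\mathcal L'$, we write $\mathcal L'<\mathcal L$.
\end{definition}

\section{Coarsening a topology}\label{secCoarse}

Fix a formula $\varphi\in\Lcd$ and a valuation $\val\cdot$ on a space $(X,\tau)$.

\begin{definition}\label{defCoarse}
Partition $X$ into finitely many {\em cells} by putting two points together iff they satisfy the same subformulas of $\varphi$ (including $\varphi$).
The {\em coarsening} of $\tau$ is
\[\sigma=\{U\in\tau: U\text{ is a union of cells}\}.\]
\end{definition}

The unions of cells form a topology, so $\sigma$, being an intersection of two topologies, is a topology on $X$.
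Let $\val\cdot_\sigma$ be the valuation on $(X,\sigma)$ which agrees with $\val\cdot$ on variables.

\begin{lemma}\label{lemCoarse}
$\val\psi_\sigma=\val\psi$ for every subformula $\psi$ of $\varphi$.
\end{lemma}

\begin{proof}
We use induction on subformulas.
The clauses for $\neg$, $\wedge$ and $[\neq]$ do not mention the topology, so it is enough to consider a subformula $\boxdot\psi$.
The set $\val{\boxdot\psi}$ is the largest $\tau$-open subset of $\val\psi$.
It is a union of cells, so it belongs to $\sigma$.
As $\sigma\subseteq\tau$, it is also the largest $\sigma$-open subset of $\val\psi=\val\psi_\sigma$.
\end{proof}

\section{An $\Lcd$-undefinable property}\label{secMain}

\begin{lemma}\label{lemIso}
$\Box\Diamond\top$ is valid on a space $X$ iff the set $I$ of isolated points of $X$ is closed.
\end{lemma}

\begin{proof}
We have $\val{\Diamond\top}={\bm d}X=X\setminus I$, so $\val{\Box\Diamond\top}=X\setminus{\bm d}I$.
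An isolated point is not a limit point of any set, so ${\bm d}I=\varnothing$ iff ${\bm d}I\subseteq I$.
\end{proof}

In particular, $\Box\Diamond\top$ is not valid on the convergent sequence
\[S=\{0\}\cup\{1/n:n\geq1\}\subseteq\mathbb R\]
with its usual topology $\tau$.

\begin{theorem}\label{thmMain}
No formula of $\Lcd$ defines $\mathcal C(\Box\Diamond\top)$.
Hence $\mathcal L_\Box\not\leq\Lcd$.
\end{theorem}

\begin{proof}
Suppose that $\varphi\in\Lcd$ defines this class.
Then some valuation on $(S,\tau)$ refutes $\varphi$.
Let $\sigma$ be the corresponding coarsening.
By Lemma~\ref{lemCoarse}, $\varphi$ is not valid on $(S,\sigma)$.

Let $I$ be the set of isolated points of $(S,\sigma)$.
If $x\in I$ then $\{x\}\in\sigma$, so $\{x\}$ is a cell.
Hence $I$ is finite and is a union of cells.
Its complement is therefore $\tau$-open and a union of cells, which means that $I$ is $\sigma$-closed.
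By Lemma~\ref{lemIso}, $(S,\sigma)$ belongs to $\mathcal C(\Box\Diamond\top)=\mathcal C(\varphi)$, a contradiction.
\end{proof}

Since $\boxdot\psi$ is equivalent to $\psi\wedge\Box\psi$, it follows that $\Lcd<\mathcal L_{\Box\neq}$.

\section{Two variations}\label{secVar}

The proof in~\cite{FD} gives two pieces of information beyond the theorem, and we show how to obtain each of them by changing the topology on a fixed set.
The first is that a single pair of Euclidean subspaces witnesses the separation.
Put $J_n=\mathbb Q\cap(\frac1{n+1},\frac1n)$ and
\[Y=\{0,-1,-2,\dots\}\cup\bigcup_{n\geq1}J_n\subseteq\mathbb R.\]
The isolated points of $Y$ are the negative integers, so $\Box\Diamond\top$ is valid on $Y$, while it is not valid on $S$.

\begin{proposition}
If $\varphi\in\Lcd$ is valid on $Y$, then it is valid on $S$.
\end{proposition}

\begin{proof}
Suppose that a valuation on $S$ refutes $\varphi$.
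Form the cells as before, and split off $\{0\}$ as a cell of its own.
Let $C_1,\dots,C_m$ be the infinite cells, so that $m\geq1$, and let $k$ be the number of nonzero points outside them.
Choose a bijection $S\to Y$ which fixes $0$, sends these $k$ points to $-1,\dots,-k$, and sends $C_j$ onto the union of the sets $J_n\cup\{-k-n\}$ with $n\geq1$ and $n\equiv j\pmod m$.
Use it to transfer the topology of $Y$ to $S$.

In both the old and the new topology, finite sets are closed, all cells other than $\{0\}$ are open, and $0$ is a limit point of each $C_j$.
So in both, the interior of a union of cells $A$ is $A$ if $A$ contains every $C_j$, and $A\setminus\{0\}$ otherwise.
By induction, each subformula of $\varphi$ has the same truth set in the two topologies.
Hence $\varphi$ is not valid on $Y$.
\end{proof}

The second concerns the formula ${\rm Kur}=\Box(\boxdot p\vee\boxdot\neg p)\to\Box p\vee\Box\neg p$.

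\begin{proposition}[\cite{FD}]
No formula of $\Lcd$ defines $\mathcal C(\Box{\rm Kur})$.
\end{proposition}

\begin{proof}
On $\mathbb R$, the valuation $\val p=\{x>0:\sin(\pi/x)>0\}$ refutes $\rm Kur$ at each $1/n$, and hence $\Box{\rm Kur}$ at $0$.
By Lemma~\ref{lemCoarse}, a defining formula would therefore fail on some coarsening $(\mathbb R,\sigma)$.
We show that $\Box{\rm Kur}$ is valid there.

Let $F$ be the finite set of points $x$ such that $\{x\}$ is a cell.
Every subset of $F$ is $\sigma$-closed, so $F$ has no limit points, and it suffices to check $\rm Kur$ at each $y\notin F$ under an arbitrary valuation.
Take $z\neq y$ in the cell of $y$.
The two points lie in the same $\sigma$-open sets.
So if $\Box(\boxdot p\vee\boxdot\neg p)$ holds at $y$, then $\boxdot p\vee\boxdot\neg p$ holds at $z$, hence at $y$, and thus $\Box p\vee\Box\neg p$ holds at $y$.
\end{proof}

\section{Concluding remarks}

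The proof of Theorem~\ref{thmMain} shows that every $\Lcd$-formula valid throughout $\mathcal C(\Box\Diamond\top)$ is valid on $S$.
Consequently, not even an infinite set of such formulas defines this class.

Moreover, all we used about $[\neq]$ is that its clause does not mention the topology.
The same proof therefore applies if we add any further operators of this kind, such as `at exactly $n$ points' or `at infinitely many points.'

\end{document}
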